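\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fsub}{\mathsf{F}_{\le}}
\newcommand{\Ftop}{\mathsf{F}_{\le}^{\top}}
\newcommand{\Floc}{\mathsf{F}_{\le}^{\mathrm{loc}}}
\newcommand{\FKT}{\mathsf{F}_{\le}^{\mathsf{K}\top}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\fK}{\forall^{\mathsf{K}}}
\newcommand{\fT}{\forall^{\top}}
\newcommand{\all}[3]{\forall #1{\le}#2.\,#3}
\newcommand{\allK}[3]{\fK #1{\le}#2.\,#3}
\newcommand{\allT}[3]{\fT #1{\le}#2.\,#3}
\newcommand{\rFun}{\mbox{$\forall$-Fun}}
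\newcommand{\rLoc}{\mbox{$\forall$-Loc}}
\newcommand{\rTop}{\mbox{$\forall$-Top}}
\newcommand{\rOrig}{\mbox{$\forall$-Orig}}
\newcommand{\mt}{\mathrm{mt}}
\newcommand{\expose}{\mathord{\uparrow}}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\inp}[1]{\mathord{?}#1.}
\newcommand{\out}[1]{\mathord{!}#1.}
\newcommand{\conf}[2]{\langle #1\mid #2\rangle}
\newcommand{\step}{\rightsquigarrow}
\newcommand{\runs}{\Rightarrow}
\newcommand{\red}{\longrightarrow}
\newcommand{\impl}{\mathrel{\triangleright}}
\newcommand{\w}{\mathtt{w}}
\newcommand{\wait}{\mathtt{wait}}
\newcommand{\meet}{\mathtt{meet}}
\newcommand{\args}{\mathtt{args}}
\newcommand{\call}{\mathtt{call}}
\newcommand{\apply}{\mathtt{apply}}
\newcommand{\zero}{\mathtt{zero}}
\newcommand{\tick}{\mathtt{tick}}
\newcommand{\halt}{\mathtt{halt}}
\newcommand{\clock}[1]{\underline{#1}}

\title{Bounded Quantification with the Local Rule is Undecidable}
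\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The local rule for bounded quantification compares the bodies of two
  quantified types under the bound of the subtype, where System~$\Fsub$
  uses the bound of the supertype. We prove that subtyping with this
  rule is undecidable, which answers a question from 1993. The same
  proof shows that subtyping and type checking are undecidable in
  Laird's calculus~$\FKT$, in which the local rule connects the
  quantifiers of two calculi with decidable subtyping. Our reduction
  never uses a variable as a bound, and compensates for this by pairing
  each value with a count of how often it has been passed on. We also
  give a decidable fragment of~$\FKT$ which contains both of Laird's
  decidable fragments and allows their quantifiers to be mixed.
\end{abstract}

\section{Introduction}

Bounded quantification~\cite{CW85} combines polymorphism with
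subtyping: a term of type $\all{X}{S}{A}$ may be instantiated with any
subtype of~$S$. The standard calculus for it is
System~$\Fsub$~\cite{CG92}, in which quantified types are compared by
the rule on the left below.
\[
\frac{\Gamma\vdash T\le S\quad \Gamma,X{\le}T\vdash A\le B}
     {\Gamma\vdash\all{X}{S}{A}\le\all{X}{T}{B}}\ \rOrig
\qquad
\frac{\Gamma\vdash T\le S\quad \Gamma,X{\le}S\vdash A\le B}
     {\Gamma\vdash\all{X}{S}{A}\le\all{X}{T}{B}}\ \rLoc
\]
With \rOrig, the natural subtyping procedure may diverge~\cite{Ghe95},
and subtyping is undecidable~\cite{Pie94}. Two weaker rules are known
to restore decidability. Kernel Fun~\cite{CW85} requires that $S=T$,
and Castagna and Pierce's~$\Ftop$~\cite{CP94} compares the bodies under
the trivial assumption $X\le\Top$.

The \emph{local rule} \rLoc, on the right above, is weaker than \rOrig\
but more generous than either of these. For instance, it derives
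\[
Y{\le}\Top,\ Z{\le}Y\ \vdash\ (\all{X}{Y}{X\to X})\le(\all{X}{Z}{X\to Y}).
\]
Kernel Fun rejects this judgement because the bounds differ, and
$\Ftop$ rejects it because it forgets that $X\le Y$. We write $\Floc$
for the system of syntax-directed subtyping rules of~$\Fsub$ with \rLoc\
in place of \rOrig.

Whether subtyping with the local rule is decidable was asked on the
Types Forum in 1993~\cite{GP93}. Pierce at first replied that a variant
of his proof for~$\Fsub$ gives undecidability, but Ghelli recalled that
the argument the two had sketched had been found to be incorrect. We
know of no later solution. The rule has since reappeared in Laird's
calculus~$\FKT$~\cite{Lai23}. This calculus has a Kernel Fun
quantifier~$\fK$ and an $\Ftop$ quantifier~$\fT$, and uses \rLoc\ to
compare the first with the second. Its subtyping relation is
transitive, and its typable terms have minimal types. Decidability
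would therefore give a well-behaved common extension of Kernel Fun
and~$\Ftop$.

In this paper we show that $\Floc$ and $\FKT$ are both undecidable
(Theorem~\ref{thm:main} and Corollary~\ref{cor:typing}). The reduction
places variables bound by~$\fT$ inside the bounds of~$\fK$. We show
that this cannot be avoided: if such occurrences are forbidden, then
subtyping and type checking in~$\FKT$ are decidable
(Theorem~\ref{thm:decidable}).

\medskip\noindent\textbf{Related work.}
Pierce~\cite{Pie94} reduces the halting problem of two-counter machines
to subtyping in~$\Fsub$. We take from his proof the idea of reading a
subtyping judgement as a machine state, in which negation exchanges the
two sides and a quantifier passes a type from one side to the other.
The dialogues of Section~\ref{sec:dialogues} are essentially his
deterministic fragment, with variables excluded as bounds.

Laird~\cite{Lai23} proves decidability for the two fragments of~$\FKT$
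in which the given types use only one of the two quantifiers. Both are
contained in the fragment of Theorem~\ref{thm:decidable}. The
calculus~$\Ftop$ itself lacks minimal types~\cite{CP95}; type checking
procedures for it were recently given by Xiao and Sun~\cite{XS26}. Hu
and Lhot\'ak~\cite{HL20} obtain another decidable extension of Kernel
Fun by keeping two contexts, so that each side of a judgement retains
its own bounds. None of these results covers unrestricted use of the
local rule.

\medskip\noindent\textbf{Our approach.}
In \rOrig\ the right-hand side sends its bound~$T$ to the left-hand
side. By taking $S=\Top$ the receiver can accept any type at all. In
particular it can accept a variable, so a type that has been received
can be passed on unchanged. In \rLoc\ it is the left-hand side that
sends, and the receiver must name a \emph{subtype} of the message.
Writing $\neg A$ for $A\to\Top$, the type $\neg\Top$ lies below every
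negation. However, only variables lie below a variable. Thus a receiver
with bound $\neg\Top$ does not accept~$X$, although it does accept
$\neg\neg X$. A value which is forwarded $m$ times in this way arrives
inside $2m$ negations, and $m$ grows without bound during a
computation.

We deal with these negations by building an equal number of them around
the other side of the judgement. Specifically:
\begin{itemize}
\item we define a machine in which variables cannot be sent, and
  interpret its states as subtyping judgements
  (Section~\ref{sec:dialogues});
\item we pair each function with a \emph{clock}, a program which
  records how often the function was forwarded and uses this to prepare
  its arguments (Section~\ref{sec:clocks});
\item we use clocks to simulate an untyped higher-order language, which
  gives undecidability (Section~\ref{sec:undecidable}).
\end{itemize}
Self-application serves as a running example. The decidable fragment is
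treated in Section~\ref{sec:decidable}, where termination of proof
search is shown by interpreting types as pairs of natural numbers.

\section{Preliminaries}\label{sec:prelim}

We first fix the two subtyping systems, and then the terms of~$\FKT$.

\begin{defn}\label{def:types}
  The \emph{types} of~$\FKT$ are given by
  \[
  A,B,S,T,U\ ::=\ \Top\mid X\mid A\to B\mid\allK{X}{S}{A}\mid\allT{X}{S}{A}.
  \]
  A quantifier binds~$X$ in its \emph{body}~$A$, but not in its
  \emph{bound}~$S$. Types are identified up to renaming of bound
  variables. A \emph{context}~$\Gamma$ is a list
  $X_1{\le}S_1,\ldots,X_n{\le}S_n$ in which the~$X_i$ are distinct and
  the free variables of~$S_i$ are among $X_1,\ldots,X_{i-1}$. We write
  $\Gamma(X_i)=S_i$. In a judgement $\Gamma\vdash A\le B$, all free
  variables of $A$ and~$B$ are declared in~$\Gamma$. We abbreviate
  $A\to\Top$ by~$\neg A$.
\end{defn}

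\begin{defn}\label{def:rules}
  Subtyping in~$\FKT$ is defined inductively by the following rules.
  \begin{gather*}
  \frac{}{\Gamma\vdash A\le\Top}\ \text{Top}
  \qquad
  \frac{}{\Gamma\vdash X\le X}\ \text{Refl}
  \qquad
  \frac{\Gamma\vdash\Gamma(X)\le B}{\Gamma\vdash X\le B}\ \text{Var}
  \\[1.5ex]
  \frac{\Gamma\vdash B_1\le A_1\quad\Gamma\vdash A_2\le B_2}
       {\Gamma\vdash A_1\to A_2\le B_1\to B_2}\ \text{Arr}
  \qquad
  \frac{\Gamma,X{\le}S\vdash A\le B}
       {\Gamma\vdash\allK{X}{S}{A}\le\allK{X}{S}{B}}\ \rFun
  \\[1.5ex]
  \frac{\Gamma\vdash T\le S\quad\Gamma,X{\le}S\vdash A\le B}
       {\Gamma\vdash\allK{X}{S}{A}\le\allT{X}{T}{B}}\ \rLoc
  \qquad
  \frac{\Gamma\vdash T\le S\quad\Gamma,X{\le}\Top\vdash A\le B}
       {\Gamma\vdash\allT{X}{S}{A}\le\allT{X}{T}{B}}\ \rTop
  \end{gather*}
  The system~$\Floc$ has a single quantifier~$\forall$. Its rules are
  Top, Refl, Var, Arr and \rLoc, with the superscripts erased.
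\end{defn}

One may also present~$\FKT$ declaratively, replacing Refl and Var by
general reflexivity, transitivity and the axiom
$\Gamma\vdash X\le\Gamma(X)$. The next lemma shows that this defines the
same relation. Both it and Proposition~\ref{prop:minimal} belong to the
metatheory developed by Laird~\cite{Lai23}; we include their short
proofs.

\begin{lemma}\label{lem:trans}
  In~$\FKT$ the following hold.
  \begin{enumerate}
  \item A derivation of $\Gamma,X{\le}\Top,\Delta\vdash A\le B$ yields
    one of $\Gamma,X{\le}S,\Delta\vdash A\le B$ of no greater height.
  \item Subtyping in a fixed context is reflexive and transitive.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For the first point, an instance of Var for~$X$ has a premise
  $\Top\le C$. This forces $C=\Top$, so the instance can be replaced by
  the axiom Top. No other rule instance depends on the bound of~$X$.

  Reflexivity follows by induction on the type. For transitivity we use
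  induction on the sum of the heights of derivations of $A\le B$ and
  $B\le C$. If $C=\Top$ there is nothing to prove, and $B=\Top$ implies
  $C=\Top$. If the first derivation ends with Refl we are done, and if
  it ends with Var we apply the inductive hypothesis to its premise.
  Otherwise the two last rules are Arr and Arr, \rFun\ and \rFun,
  \rFun\ and \rLoc, \rLoc\ and \rTop, or \rTop\ and \rTop. In each case
  we compose corresponding premises by the inductive hypothesis. In the
  fourth case we first use point~1 to bring the comparisons of the
  bodies into the same context.
\end{proof}

\begin{remark}
  It is important that~$\Floc$ has no transitivity rule. From the
  premises of \rOrig, the local rule gives
  $\all{X}{S}{A}\le\all{X}{T}{A}$ and $\all{X}{T}{A}\le\all{X}{T}{B}$.
  Adding transitivity would therefore make \rOrig\ derivable and take
  us back to~$\Fsub$. In~$\FKT$ this argument is blocked, because the
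  middle type would need both superscripts.
\end{remark}

\begin{defn}\label{def:terms}
  The \emph{terms} of~$\FKT$ are
  $t,u::=x\mid\lambda x{:}A.\,t\mid t\,u\mid\Lambda X{\le}S.\,t\mid t[U]$.
  Contexts may now also contain declarations $x:A$. Variables,
  abstractions and applications are typed as in the simply typed
  $\lambda$-calculus. In addition:
  \begin{itemize}
  \item $\Gamma\vdash\Lambda X{\le}S.\,t:\allK{X}{S}{A}$ if
    $\Gamma,X{\le}S\vdash t:A$;
  \item $\Gamma\vdash t[U]:A[X:=U]$ if $\Gamma\vdash t:\allT{X}{S}{A}$
    and $\Gamma\vdash U\le S$;
  \item $\Gamma\vdash t:B$ if $\Gamma\vdash t:A$ and
    $\Gamma\vdash A\le B$.
  \end{itemize}
  Let $X\expose=\Gamma(X)\expose$, and let $A\expose=A$ if $A$ is not a
  variable. The partial function~$\mt_\Gamma$ is defined by:
  \[
  \begin{array}{rcll}
    \mt_\Gamma(x)&=&A&\text{if }(x:A)\in\Gamma,\\
    \mt_\Gamma(\lambda x{:}A.\,t)&=&A\to\mt_{\Gamma,x:A}(t),\\
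    \mt_\Gamma(\Lambda X{\le}S.\,t)&=&\allK{X}{S}{\mt_{\Gamma,X\le S}(t)},\\
    \mt_\Gamma(t\,u)&=&B&\text{if }\mt_\Gamma(t)\expose=A\to B,\
      \Gamma\vdash\mt_\Gamma(u)\le A,\\
    \mt_\Gamma(t[U])&=&A[X:=U]&\text{if }\mt_\Gamma(t)\expose=
      \forall^{q}X{\le}S.\,A,\ \Gamma\vdash U\le S,
  \end{array}
  \]
  where $q$ is either superscript.
\end{defn}

\begin{proposition}[Minimal types]\label{prop:minimal}
  $\Gamma\vdash t:B$ if and only if $\mt_\Gamma(t)$ is defined and
  $\Gamma\vdash\mt_\Gamma(t)\le B$.
\end{proposition}

\begin{proof}
  If $\mt_\Gamma(t)$ is defined then it is a type of~$t$, by induction
  on~$t$ using $A\le A\expose$ and $\allK{X}{S}{A}\le\allT{X}{S}{A}$.
  The converse follows by induction on the typing derivation, using
  Lemma~\ref{lem:trans} and three facts which hold by induction on
  subtyping derivations. First, if $A\le B_1\to B_2$ then
  $A\expose=A_1\to A_2$ with $B_1\le A_1$ and $A_2\le B_2$. Second, if
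  $A\le\allT{X}{T}{B}$ then $A\expose=\forall^qX{\le}S.\,A'$ with
  $T\le S$ and $\Gamma,X{\le}S\vdash A'\le B$. Third, subtyping is
  preserved when a variable is replaced by a subtype of its bound.
\end{proof}

\section{Dialogues}\label{sec:dialogues}

We now introduce the machine that subtyping will simulate. Its two
sides can exchange places, and the one on the right can send a message
to the one on the left. A message may contain variables, but it may not
be a variable.

\begin{defn}\label{def:dialogue}
  \emph{Left expressions}~$N$, \emph{messages}~$M$ and \emph{right
    expressions}~$P$ are given by
  \[
  N::=x\mid M,\qquad
  M::=\neg P\mid\inp{x}N,\qquad
  P::=\Top\mid\neg N\mid\out{M}P,
  \]
  where $\inp{x}N$ binds~$x$ in~$N$. Each class is closed under
  substitution of left expressions for variables. A \emph{dialogue} is
  a pair $\conf{N}{P}$ of closed expressions. Dialogues reduce by two
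  rules:
  \[
  \conf{\neg P}{\neg N}\step\conf{N}{P},
  \qquad
  \conf{\inp{x}N}{\out{M}P}\step\conf{N[x:=M]}{P}.
  \]
  A dialogue \emph{succeeds} if it reduces in zero or more steps to
  some $\conf{N}{\Top}$. It \emph{diverges} if it has an infinite
  reduction.
\end{defn}

\begin{defn}\label{def:interpretation}
  We regard the variables of expressions as type variables, and
  interpret expressions as types:
  \[
  \begin{array}{c}
  \sem{x}=x,\qquad\sem{\Top}=\Top,\qquad
  \sem{\neg N}=\neg\sem{N},\qquad\sem{\neg P}=\neg\sem{P},\\[1ex]
  \sem{\inp{x}N}=\neg\bigl(\allT{x}{\neg\Top}{\neg\sem{N}}\bigr),\qquad
  \sem{\out{M}P}=\neg\bigl(\allK{y}{\sem{M}}{\neg\sem{P}}\bigr),
  \end{array}
  \]
  where $y$ is fresh. For~$\Floc$ we erase the superscripts.
\end{defn}

The rest of this section applies to both systems. Note that every
message is interpreted as a negation. Since $A\le\Top$ for all~$A$, the
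rule Arr gives
\begin{equation}\label{eq:accept}
  \Gamma\vdash\neg\Top\le\sem{M}\qquad\text{for every message }M.
\end{equation}

A dialogue substitutes a message as soon as it is received, whereas a
derivation stores it in the context. We relate the two as follows.

\begin{defn}\label{def:represents}
  An \emph{environment}~$\eta$ is a list
  $x_1{\le}M_1,\ldots,x_n{\le}M_n$ of distinct variables paired with
  messages, where the free variables of~$M_i$ are among
  $x_1,\ldots,x_{i-1}$. We write $\sem{\eta}$ for the context
  $x_1{\le}\sem{M_1},\ldots,x_n{\le}\sem{M_n}$. For an expression~$E$
  we put $E\eta=E[x_n:=M_n]\cdots[x_1:=M_1]$. If $\eta$ declares all
  free variables of $N$ and~$P$, we say that the judgement
  $\sem{\eta}\vdash\sem{N}\le\sem{P}$ \emph{represents} the dialogue
  $\conf{N\eta}{P\eta}$.
\end{defn}

\begin{lemma}\label{lem:step}
  Suppose that $J$ represents~$D$ and $D\step D'$. Then there is a
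  judgement~$J'$ representing~$D'$ such that:
  \begin{enumerate}
  \item if $J'$ is derivable then so is~$J$;
  \item every derivation of~$J$ properly contains a derivation of~$J'$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $J$ be $\sem{\eta}\vdash\sem{N}\le\sem{P}$ with
  $D=\conf{N\eta}{P\eta}$. Since $D$ reduces, $P$ is not~$\Top$, so
  $\sem{P}$ is an arrow type. If $N$ is a variable~$x_i$, then Var is
  the only rule with conclusion~$J$. Its premise is
  $\sem{\eta}\vdash\sem{M_i}\le\sem{P}$, which also represents~$D$
  because $x_i\eta=M_i\eta$. So we may assume that $N$ is a message.
  Then $N$ and~$P$ have the same outermost constructors as $N\eta$
  and~$P\eta$, and there are two cases.

  Suppose $N=\neg P'$ and $P=\neg N'$. Only Arr has conclusion~$J$. Its
  premises are the axiom $\Top\le\Top$ and
  $\sem{\eta}\vdash\sem{N'}\le\sem{P'}$, and we take the latter
  for~$J'$.

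  Suppose $N=\inp{x}N'$ and $P=\out{M}P'$, where $x$ is not declared
  in~$\eta$. Let $\eta'$ be $\eta,x{\le}M$. Starting from~$J$, the only
  applicable rules are Arr, then \rLoc, and then Arr. They lead in turn
  to
  \begin{align*}
    \sem{\eta}&\vdash\allK{x}{\sem{M}}{\neg\sem{P'}}\ \le\
      \allT{x}{\neg\Top}{\neg\sem{N'}},\\
    \sem{\eta'}&\vdash\neg\sem{P'}\le\neg\sem{N'},\\
    \sem{\eta'}&\vdash\sem{N'}\le\sem{P'}.
  \end{align*}
  The remaining premises are two instances of $\Top\le\Top$ and the
  judgement $\sem{\eta}\vdash\neg\Top\le\sem{M}$, which holds
  by~\eqref{eq:accept}. We take the last displayed judgement for~$J'$.
  It represents~$D'$, since $N'\eta'=(N'\eta)[x:=M\eta]$ and
  $P'\eta'=P'\eta$.
\end{proof}

\begin{proposition}\label{prop:dialogue}
  If $\conf{N}{P}$ succeeds then ${}\vdash\sem{N}\le\sem{P}$ is
  derivable. If $\conf{N}{P}$ diverges then it is not derivable.
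\end{proposition}

\begin{proof}
  The judgement represents $\conf{N}{P}$, with the empty environment. A
  judgement representing some $\conf{N'}{\Top}$ is an instance of Top,
  so the first claim follows from Lemma~\ref{lem:step}(1) by induction
  on the length of the reduction. If the dialogue diverged and the
  judgement were derivable, then Lemma~\ref{lem:step}(2) would give an
  infinite sequence of derivations of strictly decreasing size.
\end{proof}

\section{Programming with dialogues}\label{sec:clocks}

We think of a left expression $\inp{x_1}\cdots\inp{x_k}C$ as a function
with body~$C$. Our aim is to call such a function after it has been
forwarded an unknown number of times. Section~\ref{sec:calls} defines
calls, and Section~\ref{sec:counting} makes them independent of this
number.

\subsection{Wrappers and calls}\label{sec:calls}

\begin{defn}\label{def:calls}
  For a left expression~$N$ and messages $M,M_1,\ldots,M_k$ with
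  $k\ge0$, we define:
  \[
  \begin{array}{rclcrcl}
    \wait&=&\neg\,\inp{z}z,&\quad&
    \args(M_1,\ldots,M_k)&=&\neg\,\out{M_1}\cdots\out{M_k}\wait,\\
    \w N&=&\neg\neg N,&&
    \call(N;M_1,\ldots,M_k)&=&\meet(\w N,\args(M_1,\ldots,M_k)),\\
    \meet(M,N)&=&\neg\,\out{M}\neg N.
  \end{array}
  \]
  Here $\wait$ is a right expression and the other four are messages.
  We call~$\w$ a \emph{wrapper}. For closed left expressions $C$
  and~$C'$ we write $C\runs C'$ if
  $\conf{C}{\wait}\step^{+}\conf{C'}{\wait}$.
\end{defn}

The relation~$\runs$ is transitive, and each instance of it takes at
least one step. The next lemma says that wrappers around a function do
no harm, provided that its argument list has the matching number.

\begin{lemma}[Cancellation]\label{lem:cancel}
  Let $F=\inp{x_1}\cdots\inp{x_k}C$ be closed and let
  $\vec M=M_1,\ldots,M_k$ be closed messages. For every $m\ge0$,
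  \[
  \meet(\w^{m+1}F,\ \w^{m}\args(\vec M))\ \runs\ C[\vec x:=\vec M].
  \]
  In particular, $\call(F;\vec M)\runs C[\vec x:=\vec M]$.
\end{lemma}

\begin{proof}
  For closed $M$ and~$N$ we have
  \[
  \conf{\meet(M,N)}{\wait}\step\conf{\inp{z}z}{\out{M}\neg N}
  \step\conf{M}{\neg N}.
  \]
  Put $R=\out{M_1}\cdots\out{M_k}\wait$, so that $\args(\vec M)=\neg R$.
  In our case the dialogue reached after these two steps is
  $\conf{\neg^{2m+2}F}{\neg^{2m+2}R}$. Since
  $\conf{\neg\neg N}{\neg\neg P}\step\conf{\neg P}{\neg N}\step\conf{N}{P}$,
  it reduces to $\conf{F}{R}$. Another $k$ steps give
  $\conf{C[\vec x:=\vec M]}{\wait}$.
\end{proof}

\subsection{Clocks}\label{sec:counting}

To use Lemma~\ref{lem:cancel}, a caller must put an unbounded number of
wrappers around its argument list. We let it send the list along a
chain of forwarders. The function has to travel along the same chain,
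so it also gains a wrapper at every link. However, each link adds
\emph{two} wrappers to the argument list, which therefore catches up if
the chain has the right length.

\begin{defn}\label{def:clock}
  For a left expression~$N$ in which $x$ and~$y$ are not free, we
  define the messages
  \[
  \zero=\inp{x}\inp{y}\meet(\w x,\w y),\qquad
  \tick(N)=\inp{x}\inp{y}\call(N;\w x,\w^2y).
  \]
  The \emph{clock}~$\clock{m}$ is $\tick^m(\zero)$.
\end{defn}

Note that $\tick(N)$ is a message even when $N$ is a variable. So a
clock is forwarded by advancing it, and needs no wrapper of its own.

\begin{lemma}\label{lem:clock}
  For all closed messages $M,M'$ and all $m\ge0$,
  \[
  \call(\clock{m};M,M')\ \runs\ \meet(\w^{m+1}M,\ \w^{2m+1}M').
  \]
\end{lemma}

\begin{proof}
  By induction on~$m$. For $m=0$ this is an instance of
  Lemma~\ref{lem:cancel}. For $m+1$, Lemma~\ref{lem:cancel} and the
  inductive hypothesis give
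  \[
  \call(\tick(\clock{m});M,M')\runs\call(\clock{m};\w M,\w^2M')
  \runs\meet(\w^{m+2}M,\ \w^{2m+3}M').\qedhere
  \]
\end{proof}

\begin{defn}\label{def:apply}
  For left expressions $N,Q$ and messages~$\vec M$, we define
  \[
  \apply(N,Q;\vec M)=\call(Q;\ \w N,\ \args(\vec M)).
  \]
\end{defn}

\begin{lemma}[Application]\label{lem:apply}
  Let $F=\inp{x_1}\cdots\inp{x_k}C$ be closed and let
  $\vec M=M_1,\ldots,M_k$ be closed messages. For every $m\ge0$,
  \[
  \apply(\w^mF,\clock{m};\vec M)\ \runs\ C[\vec x:=\vec M].
  \]
\end{lemma}

\begin{proof}
  The left-hand side is $\call(\clock{m};\w^{m+1}F,\args(\vec M))$. By
  Lemma~\ref{lem:clock} it runs to
  $\meet(\w^{2m+2}F,\w^{2m+1}\args(\vec M))$. Now use
  Lemma~\ref{lem:cancel}, with $2m+1$ in place of~$m$.
\end{proof}

\begin{example}\label{ex:omega}
  The following function receives a function~$x$ and its
  clock~$\hat x$, and applies the function to itself:
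  \[
  F=\inp{x}\inp{\hat x}\apply(\w x,\tick(\hat x);\ \w x,\tick(\hat x)).
  \]
  Let $C_m=\apply(\w^mF,\clock{m};\ \w^mF,\clock{m})$.
  Lemma~\ref{lem:apply} gives $C_0\runs C_1\runs C_2\runs\cdots$. By
  Lemma~\ref{lem:step}, the search for a derivation of
  ${}\vdash\sem{C_0}\le\sem{\wait}$ has an infinite branch, both
  in~$\Floc$ and in~$\FKT$.
\end{example}

\section{Proving undecidability}\label{sec:undecidable}

Lemma~\ref{lem:apply} lets us implement any program which computes by
tail calls. We use the following untyped language.

\begin{defn}\label{def:commands}
  \emph{Values}~$v$ and \emph{commands}~$c$ are given by
  \[
  v::=x\mid\lambda(x_1,\ldots,x_k).\,c,\qquad
  c::=\halt\mid v_0(v_1,\ldots,v_k),
  \]
  where $k\ge0$ and the~$x_i$ are distinct. A closed command reduces,
  at the root only, by
  \[
  (\lambda(x_1,\ldots,x_k).\,c)(v_1,\ldots,v_k)\red c[\vec x:=\vec v].
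  \]
\end{defn}

A \emph{two-counter machine} is a list of instructions numbered
$1,\ldots,p$. An instruction either halts, or increments a counter and
jumps, or tests a counter. A test jumps to one instruction if the
counter is zero, and otherwise decrements it and jumps to another. It
is undecidable whether such a machine halts when started at
instruction~$1$ with both counters zero~\cite{Min67}.

\begin{lemma}\label{lem:counter}
  From a two-counter machine one can compute a closed command which
  reduces to~$\halt$ if the machine halts, and has an infinite
  reduction otherwise.
\end{lemma}

\begin{proof}
  We use the Scott numerals $\overline{0}=\lambda(z,s).\,z()$ and
  $\overline{n+1}=\lambda(z,s).\,s(\overline{n})$. Instruction~$i$
  becomes the closed value $I_i=\lambda(f_1,\ldots,f_p,a,b).\,c_i$. For
  a halting instruction, $c_i=\halt$. If the instruction increments the
  first counter and jumps to~$j$, then
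  \[
  c_i=f_j\bigl(\vec f,\ \lambda(z,s).\,s(a),\ b\bigr).
  \]
  If it tests the first counter, jumping to~$j$ on zero and to~$l$
  otherwise, then
  \[
  c_i=a\bigl(\lambda().\,f_j(\vec f,a,b),\ \
             \lambda(a').\,f_l(\vec f,a',b)\bigr).
  \]
  The second counter is treated symmetrically. We encode the state with
  instruction~$i$ and counters $m,n$ by
  $I_i(\vec I,\overline{m},\overline{n})$. This command reduces
  to~$\halt$ if instruction~$i$ halts. Otherwise it reduces to the
  encoding of the next state, in one step for an increment and in three
  steps for a test. Hence $I_1(\vec I,\overline{0},\overline{0})$ is as
  required.
\end{proof}

We implement a value by two messages, a wrapped function and its clock.
The number of wrappers depends on the history of the value, so we
describe the implementation by a relation.

\begin{defn}\label{def:impl}
  With each variable~$x$ of the command language we associate two
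  variables $x$ and~$\hat x$ of the dialogue language, all of them
  distinct. The relations $v\impl(M,Q)$ and $c\impl C$ are defined
  inductively:
  \begin{itemize}
  \item $x\impl(\w x,\tick(\hat x))$;
  \item $\lambda(x_1,\ldots,x_k).\,c\impl
    \bigl(\w^m(\inp{x_1}\inp{\hat x_1}\cdots\inp{x_k}\inp{\hat x_k}C),\
    \clock{m}\bigr)$ if $c\impl C$ and $m\ge0$;
  \item $\halt\impl\neg\Top$;
  \item $v_0(v_1,\ldots,v_k)\impl
    \apply(M_0,Q_0;\ M_1,Q_1,\ldots,M_k,Q_k)$ if $v_i\impl(M_i,Q_i)$
    for $0\le i\le k$.
  \end{itemize}
\end{defn}

By induction, all the expressions $M$, $Q$ and~$C$ which occur here are
messages, so the last clause is well formed. Closed values and commands
are related only to closed expressions. Given~$c$, we can compute
some~$C$ with $c\impl C$ by always taking $m=0$.

\begin{example}
  Let $\omega=\lambda(x).\,x(x)$. With the notation of
  Example~\ref{ex:omega}, we have $\omega\impl(\w^mF,\clock{m})$ and
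  $\omega(\omega)\impl C_m$ for every~$m$. The step
  $\omega(\omega)\red\omega(\omega)$ is matched by $C_m\runs C_{m+1}$.
\end{example}

\begin{lemma}\label{lem:subst}
  Let $v$ be closed and $v\impl(M,Q)$. If $c\impl C$ then
  $c[x:=v]\impl C[x:=M,\hat x:=Q]$.
\end{lemma}

\begin{proof}
  We prove this together with the analogous statement for values, by
  induction on the definition of~$\impl$. For the variable~$x$ itself
  we must show $v\impl(\w M,\tick(Q))$. As $v$ is closed, it is an
  abstraction, so $(M,Q)=(\w^mF,\clock{m})$ as in the second clause.
  Then $(\w M,\tick(Q))=(\w^{m+1}F,\clock{m+1})$, and the second clause
  applies again. The other cases follow from the inductive hypothesis,
  because clocks are closed and substitution commutes with $\w$,
  $\tick$ and~$\apply$.
\end{proof}

\begin{lemma}[Simulation]\label{lem:sim}
  Let $c$ be closed. If $c\impl C$ and $c\red c'$, then $C\runs C'$ for
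  some~$C'$ with $c'\impl C'$.
\end{lemma}

\begin{proof}
  We have $c=(\lambda(x_1,\ldots,x_k).\,c_0)(v_1,\ldots,v_k)$ and
  $c'=c_0[\vec x:=\vec v]$. By Definition~\ref{def:impl},
  \[
  C=\apply(\w^mF,\clock{m};\ M_1,Q_1,\ldots,M_k,Q_k),\qquad
  F=\inp{x_1}\inp{\hat x_1}\cdots\inp{x_k}\inp{\hat x_k}C_0
  \]
  for some~$m$, where $c_0\impl C_0$ and $v_i\impl(M_i,Q_i)$. Let $C'$
  be the result of substituting $M_i$ for~$x_i$ and $Q_i$
  for~$\hat x_i$ in~$C_0$, for all~$i$. Then $C\runs C'$ by
  Lemma~\ref{lem:apply}, and $c'\impl C'$ by $k$ applications of
  Lemma~\ref{lem:subst}.
\end{proof}

\begin{theorem}\label{thm:main}
  Subtyping is undecidable in~$\Floc$ and in~$\FKT$, even for closed
  types in the empty context.
\end{theorem}

\begin{proof}
  Given a two-counter machine, compute the command~$c$ of
  Lemma~\ref{lem:counter} and a message~$C$ with $c\impl C$. We claim
  that, in either system, ${}\vdash\sem{C}\le\sem{\wait}$ is derivable
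  if and only if the machine halts.

  If it halts, then $c\red^*\halt$. Only $\neg\Top$ is related
  to~$\halt$, so Lemma~\ref{lem:sim} gives
  \[
  \conf{C}{\wait}\step^*\conf{\neg\Top}{\wait}\step\conf{\inp{z}z}{\Top}.
  \]
  Thus $\conf{C}{\wait}$ succeeds. If the machine does not halt, then
  $c$ has an infinite reduction. By Lemma~\ref{lem:sim} each of its
  steps is matched by at least one step of the dialogue, so
  $\conf{C}{\wait}$ diverges. The claim follows from
  Proposition~\ref{prop:dialogue}.
\end{proof}

\begin{corollary}\label{cor:typing}
  Type checking and typability of closed terms are undecidable
  in~$\FKT$.
\end{corollary}

\begin{proof}
  Let $A$ and~$B$ be closed, and put
  $t=\lambda x{:}A.\,(\lambda y{:}B.\,y)\,x$. Then $\mt(t)$ is defined
  exactly when ${}\vdash A\le B$. By Proposition~\ref{prop:minimal},
  this is equivalent both to $t$ being typable and to
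  ${}\vdash t:\Top$.
\end{proof}

\begin{remark}
  The reduction uses little of the two systems. The supertype
  $\sem{\wait}$ is fixed, every~$\fT$ has the bound $\neg\Top$, and
  no~$\fK$ has an occurrence of its variable in its body. The rules
  Refl, \rFun\ and \rTop\ play no part.
\end{remark}

\section{A decidable fragment}\label{sec:decidable}

Our encoding receives a type with~$\fT$, and later mentions it in the
bound of a~$\fK$. We now show that~$\FKT$ is decidable once this
pattern is excluded.

\begin{defn}\label{def:stratified}
  A type is \emph{stratified} if, for each of its subexpressions
  $\allT{X}{S}{A}$, the variable~$X$ does not occur in the bound of any
  quantifier~$\fK$ inside~$A$. A subtyping or typing judgement is
  stratified if all types written in it, including those in the context
  and in the term, are stratified.
\end{defn}

\begin{example}
  Every type which uses only one of the two quantifiers is stratified.
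  So is the derivable judgement
  \[
  Y{\le}\Top\ \vdash\ (\allT{X}{Y}{X\to Y})\to Y\ \le\ (\allK{X}{Y}{X\to X})\to Y,
  \]
  which has both quantifiers in argument position. The type~$\sem{F}$
  from Example~\ref{ex:omega} is not stratified.
\end{example}

Termination for Kernel Fun is usually proved by giving a variable a
weight greater than that of its bound~\cite[Chapter~28]{Pie02}. This
does not suffice here, because \rLoc\ gives the variable of a~$\fT$ a
bound taken from the other side. We therefore weigh these variables
separately.

Given a stratified subtyping judgement, we \emph{mark} every variable
occurrence which is bound by a~$\fT$. The rules ignore marks, but the
types in a premise inherit them from the conclusion. So marked
occurrences may become free during proof search. The following
properties hold initially:
\begin{enumerate}
\item[(a)] a bound occurrence of a variable is marked if and only if
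  its binder is a~$\fT$;
\item[(b)] if $S$ is a bound in the context, or the bound of a~$\fK$
  anywhere in the judgement, then no marked occurrence is free in~$S$.
\end{enumerate}
They pass from a conclusion to its premises. Indeed, each side of a
premise is a subexpression of a type in the conclusion, and the only
bounds ever added to the context are $\Top$ and bounds of~$\fK$. By (a)
and~(b), the two copies of~$S$ in the conclusion of \rFun\ carry the
same marks.

\begin{defn}\label{def:weight}
  Let $\rho$ map type variables to natural numbers. The \emph{height}
  $h_\rho(A)$ of a marked type is defined by:
  \[
  \begin{array}{rcl}
    h_\rho(\Top)&=&0,\\
    h_\rho(X)&=&0\text{ if the occurrence is marked, and }\rho(X)\text{ otherwise},\\
    h_\rho(A\to B)&=&1+\max(h_\rho(A),h_\rho(B)),\\
    h_\rho(\allT{X}{S}{A})&=&1+\max(h_\rho(S),h_\rho(A)),\\
    h_\rho(\allK{X}{S}{A})&=&1+\max(n,h_{\rho[X\mapsto n]}(A)),
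      \quad\text{where }n=1+h_\rho(S).
  \end{array}
  \]
  By~(a), the fourth clause does not depend on~$\rho(X)$. Let
  $g_\rho(A)$ be the maximum of $h_\rho(A)$ and the numbers~$\rho(X)$
  for which $X$ has a marked free occurrence in~$A$. We interpret~$A$
  by the pair
  \[
  \mu_\rho(A)=(g_\rho(A),h_\rho(A)),
  \]
  and order pairs lexicographically. A context determines a
  map~$\rho_\Gamma$ by
  $\rho_{\Gamma,X\le S}=\rho_\Gamma[X\mapsto1+h_{\rho_\Gamma}(S)]$. The
  \emph{measure} of $\Gamma\vdash A\le B$ is the two-element multiset
  $\{\mu_{\rho_\Gamma}(A),\mu_{\rho_\Gamma}(B)\}$.
\end{defn}

Recall that a finite multiset decreases in the multiset ordering when
one or more elements are removed and each element added is smaller than
one of those removed. Over a well-founded order, this ordering is well
founded~\cite{DM79}.

\begin{lemma}\label{lem:decrease}
  If the conclusion of a rule instance satisfies (a) and~(b), then each
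  premise has a smaller measure than the conclusion.
\end{lemma}

\begin{proof}
  Let the conclusion be $\Gamma\vdash L\le R$ and put
  $\rho=\rho_\Gamma$. In the rule Var we have $L=X$, and
  $g_\rho(L)=\rho(X)$ whether or not this occurrence is marked. By~(b),
  $g_\rho(\Gamma(X))=h_\rho(\Gamma(X))=\rho(X)-1$. The right-hand side
  is unchanged, so the measure decreases.

  Now consider a premise of Arr, \rFun, \rLoc\ or \rTop, and let
  $\rho'$ be the map determined by its context. Let $A'$ be either side
  of the premise. It is an immediate subexpression of some
  $A\in\{L,R\}$. It suffices to show that $\mu_{\rho'}(A')$ is smaller
  than $\mu_\rho(L)$ or~$\mu_\rho(R)$.

  First, $h_{\rho'}(A')<h_\rho(A)$. This is clear if $A'$ is not the
  body of a quantifier, as then $\rho'=\rho$. If $A=\allT{X}{S}{A'}$,
  then the height of~$A'$ does not depend on the value given to~$X$. If
  $A=\allK{X}{S}{A'}$, then the rule is \rFun\ or \rLoc\ and it extends
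  the context by $X{\le}S$. Thus $\rho'=\rho[X\mapsto1+h_\rho(S)]$,
  exactly as in Definition~\ref{def:weight}.

  Hence $\mu_{\rho'}(A')<\mu_\rho(A)$ whenever
  $g_{\rho'}(A')\le g_\rho(A)$. Suppose instead that
  $g_{\rho'}(A')>g_\rho(A)$. Then some variable~$X$ has a marked free
  occurrence in~$A'$ but not in~$A$, and $g_{\rho'}(A')=\rho'(X)$.
  By~(a), $A$ is a quantifier~$\fT$ which binds~$X$ and has body~$A'$.
  The rule cannot be \rTop, since there
  $\rho'(X)=1\le h_\rho(A)\le g_\rho(A)$. So it is \rLoc, and $L$ has
  the form $\allK{X}{S}{L'}$. Therefore
  \[
  g_{\rho'}(A')=1+h_\rho(S)<h_\rho(L)\le g_\rho(L),
  \]
  which gives $\mu_{\rho'}(A')<\mu_\rho(L)$.
\end{proof}

\begin{theorem}\label{thm:decidable}
  In~$\FKT$, derivability of stratified subtyping judgements and of
  stratified typing judgements is decidable.
\end{theorem}

\begin{proof}
  Up to the choice of a fresh variable, a subtyping judgement is the
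  conclusion of finitely many rule instances, and these can be
  computed. For a stratified judgement the resulting search tree has no
  infinite branch, by Lemma~\ref{lem:decrease}. It is therefore finite,
  and exploring it decides derivability.

  Stratified types are closed under taking subexpressions and under
  forming $A\to B$ and $\allK{X}{S}{A}$. They are also closed under
  substitution. For a quantifier~$\fT$ of $A[X:=U]$ either lies in a
  copy of~$U$, or comes from~$A$ and binds a variable which does not
  occur in~$U$. In neither case does its variable acquire an occurrence
  in the bound of a~$\fK$. So if $\Gamma\vdash t:B$ is stratified, then
  computing $\mt_\Gamma(t)$ and comparing it with~$B$ requires only
  stratified subtyping judgements. Proposition~\ref{prop:minimal}
  completes the proof.
\end{proof}

\section{Conclusions and future work}

Replacing the quantifier rule of~$\Fsub$ by the local rule does not
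make subtyping decidable. Nor does it help to confine the rule, as
$\FKT$ does, to the comparison of two quantifiers which are each
harmless on their own. The wrappers that accumulate around a forwarded
type can be counted and cancelled within the subtyping relation itself.
On the other hand, the two quantifiers can be combined in a decidable
system, under a restriction that is easy to check on the annotations of
a program.

Our reduction says nothing about relations which properly
extend~$\Floc$ by further judgements valid in~$\Fsub$, because it
depends on which bound is placed in the context. It would be
interesting to know whether some decidable relation lies between the
two. We also leave open the exact complexity of type checking in the
stratified fragment.

\begin{thebibliography}{10}

\bibitem{CW85}
L.~Cardelli and P.~Wegner.
\newblock On understanding types, data abstraction, and polymorphism.
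\newblock {\em ACM Computing Surveys}, 17(4):471--522, 1985.

\bibitem{CP94}
G.~Castagna and B.C. Pierce.
\newblock Decidable bounded quantification.
\newblock In {\em POPL}, pages 151--162, 1994.

\bibitem{CP95}
G.~Castagna and B.C. Pierce.
\newblock Corrigendum: Decidable bounded quantification.
\newblock In {\em POPL}, page 408, 1995.

\bibitem{CG92}
P.-L. Curien and G.~Ghelli.
\newblock Coherence of subsumption, minimum typing and type-checking in
  $F_\le$.
\newblock {\em Mathematical Structures in Computer Science},
  2(1):55--91, 1992.

\bibitem{DM79}
N.~Dershowitz and Z.~Manna.
\newblock Proving termination with multiset orderings.
\newblock {\em Communications of the ACM}, 22(8):465--476, 1979.

\bibitem{Ghe95}
G.~Ghelli.
\newblock Divergence of $F_\le$ type checking.
\newblock {\em Theoretical Computer Science}, 139:131--162, 1995.

\bibitem{GP93}
G.~Ghelli and B.C. Pierce.
\newblock The S-All-Loc variant of Fsub.
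\newblock Messages to the Types Forum, 1993.
\newblock \url{https://seas.upenn.edu/~sweirich/types/archive/1993/msg00040.html}.

\bibitem{HL20}
J.Z.S. Hu and O.~Lhot\'ak.
\newblock Undecidability of $D_{<:}$ and its decidable fragments.
\newblock {\em Proceedings of the ACM on Programming Languages},
  4(POPL), 2020.

\bibitem{Lai23}
J.~Laird.
\newblock Revisiting decidable bounded quantification, via dinaturality.
\newblock In {\em MFPS XXXVIII}, volume~1 of {\em ENTICS}, 2023.
\newblock arXiv:2212.04882.

\bibitem{Min67}
M.L. Minsky.
\newblock {\em Computation: Finite and Infinite Machines}.
\newblock Prentice-Hall, 1967.

\bibitem{Pie94}
B.C. Pierce.
\newblock Bounded quantification is undecidable.
\newblock {\em Information and Computation}, 112(1):131--165, 1994.

\bibitem{Pie02}
B.C. Pierce.
\newblock {\em Types and Programming Languages}.
\newblock MIT Press, 2002.

\bibitem{XS26}
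M.~Xiao and Y.~Sun.
\newblock Typechecking without minimum types: Finite bases and backward
  checking for $F_{<:}^{\top}$.
\newblock arXiv:2610.20356, 2026.

\end{thebibliography}

\end{document}
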